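\documentclass[12pt,fleqn,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Maximal speed for the Hartree equation]{A Short Proof of the Maximal Speed Bound\\ for the Hartree Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal speed bound of Arbunich, Faupin, Pusateri and Sigal for small solutions of the Hartree equation with an external potential. Localizing the energy of the scattering state reduces the problem to the linear flow, and the linear bound follows from the finite propagation speed of the wave equation. No propagation observables or commutator expansions are needed, and the decay outside the light cone improves from $t^{-1/2}$ to at least $t^{-1}$. The bound concerns positive times: we show that, for the same initial data, it can fail as $t\to-\infty$.
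\end{abstract}

\maketitle

\section{The Problem and Results}\label{sec:results}

The Schr\"odinger equation has no light cone in the strict sense: a wave function confined to a ball leaks arbitrarily far at once. Sigal and Soffer \cite{SS} found a probabilistic substitute. If the energy is bounded, then the probability of finding the particle outside a linearly expanding ball tends to zero. This \emph{maximal speed bound} was refined in \cite{Sk}, and \cite{APSS} gave a simpler proof and an explicit speed.

Arbunich, Faupin, Pusateri and Sigal \cite{AFPS} carried the bound over to the mean-field dynamics of bosons, that is, to the Hartree equation
\begin{equation}\label{HE}
i\partial_t\psi_t=H\psi_t+(v*|\psi_t|^2)\psi_t,\qquad H:=-\tfrac12\Delta+V,
\end{equation}
on $\R^d$, $d\ge3$. The purpose of this paper is to give a short proof of their theorem. We keep their hypotheses on the real potentials $v$ and $V$.

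\begin{itemize}
\item For some $1\le q<d/2$ and $\gamma>d/(2q)$,
\begin{equation}\label{v-cond}
v,\ \jp{\nabla}^\gamma v\in L^{q,\infty}\ \text{ if } q>1,\qquad v\in W^{\gamma,1}\ \text{ if } q=1.
\end{equation}
\item The external potential is regular and decaying:
\begin{equation}\label{V-cond}
|\jp{\nabla}^\alpha V|\ls\jp{x}^{-\frac32d-3},\qquad 0\le\alpha\le\gamma+\lfloor\tfrac{d-1}2\rfloor .
\end{equation}
\item The bottom of the spectrum is regular:
\begin{equation}\label{H-cond}
H\text{ has no eigenvalue in }(-\infty,0]\text{ and no resonance at }0.
\end{equation}
\end{itemize}
In particular $H\ge0$. As in \cite{AFPS}, we work in a Sobolev space $H^s$, $s\ge\gamma$, for which
\begin{equation}\label{s-cond}
(H+1)^{s/2}:H^s\to L^2\ \text{ is an isomorphism.}
\end{equation}
This is automatic for $s\le\gamma+\lfloor\frac{d-1}2\rfloor+2$; see Remark \ref{rem:s}.

Fix a smooth function $\chi$ on $[0,\infty)$ with $\chi=1$ on $[0,\frac12]$ and support in $[0,1]$, and put $\chi_b:=\chi(|x|/b)$. We write $\chi_A$ for the indicator function of a set $A$, and $\cB^s(\eps)$ for the ball $\{\|f\|_{H^s}<\eps\}$. The speed attached to a bounded open interval $I$ is
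\[
k_I:=\big\||\nabla|\chi_I(H)\big\|.
\]

\begin{thm}[Maximal speed bound]\label{thm:main}
Assume \eqref{v-cond}--\eqref{H-cond}. Let $I$ be a bounded open interval, $g\in C_0^\infty(I;\R)$ and $b>0$, and let $s\ge\gamma$ satisfy \eqref{s-cond}. Fix $\mu$ with $1\le\mu<d/q-1$. Then for every sufficiently small $\eps>0$ there is a set $S_{g,b}\subset\cB^s(C\eps)$ with the following properties.

\smallskip
(i) There is a bijection from $\cD:=g(H)\chi_b\cB^s(\eps)$ onto $S_{g,b}$.

\smallskip
(ii) For each $\psi_0\in S_{g,b}$, equation \eqref{HE} has a unique solution in $C(\R;H^s)$, and for all $c\ge k_I$ and $a\ge b$,
\begin{equation}\label{MSB}
\|\chi_{\{|x|\ge c|t|+a\}}\psi_t\|\ls\eps\jp{t}^{-\mu},\qquad t\ge0.
\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{AFPS}, with the exponent $\frac12$ improved to $\mu$. The restriction $t\ge0$ and Condition \eqref{s-cond} do not appear in the statement printed there. Both are used in its proof, and without them that statement is false; see Remarks \ref{rem:time} and \ref{rem:s}.

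Our set $S_{g,b}$ consists of data whose solutions scatter to the elements of $\cD$. The set chosen in \cite{AFPS} is defined more implicitly. Given a solution $\psi$, let $U_t$ be the propagator of $H+v*|\psi_t|^2$. For $\phi\in\cD$, one looks for a small solution of \eqref{HE} with
\begin{equation}\label{fp}
\psi_0=g_+^\psi(H)\phi,\qquad g_+^\psi(H):=\lim_{t\to\infty}U_t^{-1}g(H)U_t ,
\end{equation}
and sets $\Phi_g(\phi):=\psi_0$. Our method covers this set as well.

\begin{thm}[The initial conditions of \cite{AFPS}]\label{thm:AFPS}
Under the assumptions of Theorem \ref{thm:main}, for each $\phi\in\cD$ exactly one small solution of \eqref{HE} satisfies \eqref{fp}. The map $\Phi_g$ is injective on $\cD$, and the set $\widetilde S_{g,b}:=\Phi_g(\cD)$ has all the properties listed in Theorem \ref{thm:main}, with $\mu=1$.
\end{thm}

Here ``small'' refers to the norm \eqref{X} below. It includes every solution whose datum is small in $H^s\cap\jp{x}^{-\gamma}L^2$, the class used in \cite[Proposition 3.4]{AFPS}. Hence $\widetilde S_{g,b}$ is the set of \cite[Definition 3.5]{AFPS}.

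\begin{remark}[Direction of time]\label{rem:time}
Both sets are defined by a condition at $t=+\infty$, and the estimate on which \cite{AFPS} relies (Theorem 4.1 there) is for $t\ge1$. For $t<0$ our proofs give \eqref{MSB} with an additional term $C\eps^3$ on the right. Proposition \ref{prop:neg} shows that this term cannot be removed. Since $\overline{\psi_{-t}}$ solves \eqref{HE} whenever $\psi_t$ does, the complex conjugates of the two sets satisfy \eqref{MSB} for $t\le0$.
\end{remark}

\begin{prop}[Failure for negative times]\label{prop:neg}
Let $V=0$, $v=e^{-|x|^2}$, $b=1$ and $I=(-1,1)$, so that $k_I=\sqrt2<\frac32$. Let $g\in C_0^\infty(I;\R)$ be nonnegative, and positive on $[0,\frac9{10}]$. For all small $\eps$, each of the sets $S_{g,b}$ and $\widetilde S_{g,b}$ contains a datum such that, for every $a$,
\[
\lim_{t\to-\infty}\|\chi_{\{|x|\ge\frac32|t|+a\}}\psi_t\|\gtrsim\eps^3 .
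\]
\end{prop}

\begin{remark}[Range of $s$]\label{rem:s}
By \eqref{V-cond} and the Leibniz rule \eqref{KP}, multiplication by $V$ is bounded on $H^\alpha$ for $0\le\alpha\le\gamma+\lfloor\frac{d-1}2\rfloor$. Elliptic regularity then gives \eqref{s-cond} for $s\le\gamma+\lfloor\frac{d-1}2\rfloor+2$. In the same way, \eqref{s-cond} holds for every $s$ if all derivatives of $V$ are bounded.

In \cite[Appendix B]{AFPS}, \eqref{s-cond} is used for all $s\ge\gamma$, but for large $s$ some extra regularity of $V$ is unavoidable. Indeed, let $s>d/2+2$ and let $\psi\in C(\R;H^s)$ be a nonzero solution. Choose $\eta\in C_0^\infty(\R)$ with $w:=\int\eta(t)\psi_t\,dt\neq0$. Then \eqref{HE} and Lemma \ref{lem:cubic} give $Vw\in H^{s-2}$, so $V\in H^{s-2}_{\rm loc}$ on the open set $\{w\ne0\}$. For large $s$ this is false for a small multiple of a Gaussian times a Weierstrass function of high but finite regularity, although such a $V$ satisfies \eqref{V-cond} and \eqref{H-cond}.
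\end{remark}

The proof in \cite{AFPS} treats $v*|\psi_t|^2$ as a time-dependent potential. Following \cite{SS,APSS}, it combines propagation observables, commutator expansions and weighted estimates for the propagator $U_t$. We know of no other proof. For propagation estimates for the pseudo-relativistic Hartree equation, see \cite{BFG}.

Our proof has two steps. First, a small solution approaches a solution of the linear equation faster than $t^{-1}$, so it is enough to localize its scattering state. A solution with a prescribed scattering state is produced by one contraction. Second, $e^{-itH}g(H)$ is a superposition of the wave propagators $\cos(\tau\sqrt{2H})$, in which the times $|\tau|\ge k_I|t|$ have negligible weight.

Neither technique is new. The contraction is the low energy scattering argument of Strauss \cite{St} (see \cite{HT,Di} for the Hartree equation), and the cubic estimates are essentially those of \cite[Appendix B]{AFPS}. The use of the wave equation to localize functions of an operator is due to Cheeger, Gromov and Taylor \cite{CGT}; see \cite{Re} for Schr\"odinger operators. The resulting linear bound was obtained in \cite[Theorem 2.1]{APSS}, for $c>k_I$ and more general $V$, by propagation observables. Our contribution is to show that these two arguments suffice for the nonlinear theorem. Apart from textbook facts, we quote only a dispersive estimate and the fractional Leibniz rule, both of which are also quoted in \cite{AFPS}.

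\medskip\noindent
\emph{Open problem.} For $v\neq0$, decide whether there are nonzero small solutions, in any set, that satisfy \eqref{MSB} in both time directions.

\medskip\noindent
\emph{Organization of the paper.} Section \ref{sec:global} constructs the solutions and the set $S_{g,b}$, and Section \ref{sec:linear} treats the linear flow. They are combined in Section \ref{sec:main} to prove Theorem \ref{thm:main}. Theorem \ref{thm:AFPS} is proved in Section \ref{sec:AFPS}, and Proposition \ref{prop:neg} in Appendix \ref{app:neg}.

\medskip\noindent
\emph{Notation.} We write $\jp{x}=(1+|x|^2)^{1/2}$, $\|\cdot\|_p$ for the $L^p$ norm, $p'$ for the exponent dual to $p$, and $\|\cdot\|$ for the norm of $L^2$ or of an operator on $L^2$. Constants may depend on $V,v,\chi,I,g,b$ and the exponents, but not on $\eps$, $t$ or $\psi_0$. Solutions are understood in the sense of Duhamel's formula.

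\section{Global solutions and the set of initial conditions}\label{sec:global}

Choose $m\in(q,2q)$ so close to $q$ that $d/m-1>\mu$, and set
\[
\delta:=\frac d{2m},\qquad \frac1p:=\frac12-\frac1{2m}.
\]
Then $1<\delta<\gamma\le s$ and $2\delta-1>\mu$. Since $\delta=d(\frac12-\frac1p)$, we have $H^s\subset L^p$.

The only consequence of \eqref{v-cond} that we need is $v\in L^m$. This is Sobolev's embedding, since $0<\frac1q-\frac1m<\frac\gamma d$. (For $q>1$, apply the weak Young inequality to $v=\jp\nabla^{-\gamma}\jp\nabla^{\gamma}v$, using that the kernel of $\jp\nabla^{-\gamma}$ lies in $L^n$ when $0\le1-\frac1n<\frac\gamma d$.)

We quote two results. First, Yajima \cite{Ya} proved that the wave operators of $H$ are bounded on every Lebesgue space if $0$ is neither an eigenvalue nor a resonance and $|\partial^\beta V|\ls\jp x^{-\sigma}$ for $|\beta|\le\lfloor\frac{d-1}2\rfloor$ and some $\sigma>\frac32d+1$. This applies under \eqref{V-cond}--\eqref{H-cond}. The spectrum of $H$ is then purely absolutely continuous, and so
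\begin{equation}\label{disp}
\|e^{-itH}f\|_p\ls|t|^{-\delta}\|f\|_{p'} .
\end{equation}
Second, the fractional Leibniz rule \cite{GO} states that
\begin{equation}\label{KP}
\|\jp\nabla^s(fh)\|_\ell\ls\|\jp\nabla^sf\|_{p_1}\|h\|_{q_1}+\|f\|_{p_2}\|\jp\nabla^sh\|_{q_2}
\end{equation}
for $s>0$, $1<\ell<\infty$ and $p_j,q_j\in(1,\infty]$ with $\frac1\ell=\frac1{p_j}+\frac1{q_j}$.

Let $Y:=H^s\cap L^{p'}$, and let $X$ be the Banach space of all $\psi\in C(\R;H^s)$ with
\begin{equation}\label{X}
\|\psi\|_X:=\sup_{t\in\R}\big(\|\psi_t\|_{H^s}+\jp t^\delta\|\psi_t\|_p\big)<\infty .
\end{equation}
We denote the linear solution $t\mapsto e^{-itH}f$ by $\cE f$.

\begin{lemma}[Linear estimates]\label{lem:lin}
For $f\in H^s$,
\begin{equation}\label{lin1}
\|\cE g(H)f\|_X\ls\|\cE f\|_X\ls\|f\|_Y .
\end{equation}
If $F\in C(\R;Y)$ and $J_t$ is one of the intervals $(t,\infty)$, $(0,t)$, $(0,\infty)$, then
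\begin{equation}\label{lin2}
\Big\|\int_{J_t}e^{-i(t-r)H}F_r\,dr\Big\|_X\ls\sup_r\,\jp r^\delta\|F_r\|_Y .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{s-cond}, $e^{-itH}$ is a bounded, strongly continuous group on $H^s$. Using $H^s\subset L^p$ for $|t|\le1$ and \eqref{disp} for $|t|\ge1$, we get $\|\cE f\|_X\ls\|f\|_Y$. This implies \eqref{lin2}, because $\delta>1$ gives
\[
\int_\R\jp r^{-\delta}dr<\infty,\qquad\int_\R\jp{t-r}^{-\delta}\jp r^{-\delta}dr\ls\jp t^{-\delta}.
\]
Finally, by Fourier inversion there is a Schwartz function $\check g$ with
\begin{equation}\label{gH}
g(H)=\int_\R\check g(r)e^{irH}dr .
\end{equation}
So $\cE g(H)f$ is the convolution in time of $\cE f$ with $\check g$, and the same two integrals give the first inequality in \eqref{lin1}.
\end{proof}

\begin{lemma}[Cubic estimates]\label{lem:cubic}
The map $N(\psi,\varphi,u):=(v*(\psi\bar\varphi))\,u$ is bounded from $(H^s)^3$ to $Y$. For $\psi,\varphi,u\in X$ and $t\in\R$,
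\begin{align}
&\|v*(\psi_t\bar\varphi_t)\|_\infty\ls\jp t^{-2\delta}\|\psi\|_X\|\varphi\|_X,\label{cub1}\\
&\jp t^{2\delta}\|N(\psi_t,\varphi_t,u_t)\|_{H^s}+\jp t^{\delta}\|N(\psi_t,\varphi_t,u_t)\|_{p'}\ls\|\psi\|_X\|\varphi\|_X\|u\|_X .\label{cub2}
\end{align}
\end{lemma}

\begin{proof}
Fix the time and put $W:=v*(\psi\bar\varphi)$. Since $v\in L^m$, Young's inequality gives
\[
\|W\|_\infty\ls\|\psi\|_p\|\varphi\|_p,\qquad\|W\|_m\ls\|\psi\|_2\|\varphi\|_2 .
\]
Young's inequality and \eqref{KP}, with $\frac1\ell=\frac12+\frac1p$, give
\[
\|\jp\nabla^sW\|_{2m}\ls\|\jp\nabla^s(\psi\bar\varphi)\|_\ell\ls\|\psi\|_{H^s}\|\varphi\|_p+\|\psi\|_p\|\varphi\|_{H^s}.
\]
By \eqref{KP} again and by H\"older's inequality,
\[
\|Wu\|_{H^s}\ls\|\jp\nabla^sW\|_{2m}\|u\|_p+\|W\|_\infty\|u\|_{H^s},\qquad\|Wu\|_{p'}\le\|W\|_m\|u\|_p .
\]
Thus every term in the bounds for $\|W\|_\infty$ and $\|Wu\|_{H^s}$ contains two $L^p$ norms, and the bound for $\|Wu\|_{p'}$ contains one. All claims follow.
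\end{proof}

We will use the contraction principle in the following form. Let $T$ be a bounded real-trilinear map on a Banach space, and let $3\|T\|\rho^2\le\frac12$. If $\|z_0\|\le\rho/2$, then
\begin{equation}\label{contr}
z=z_0+T(z,z,z)
\end{equation}
has exactly one solution with $\|z\|\le\rho$, and this solution satisfies $\|z\|\le2\|z_0\|$.

\begin{prop}[Prescribed scattering state]\label{prop:wave}
Let $\eps$ be small and $\phi\in\cD$. Then \eqref{HE} has a global solution $\psi$ with $\|\psi\|_X\ls\eps$ and
\begin{equation}\label{scat}
\|\psi_t-e^{-itH}\phi\|_{H^s}\ls\eps^3\int_t^\infty\jp r^{-2\delta}dr,\qquad t\in\R .
\end{equation}
It is the only solution in $C(\R;H^s)$ with datum $\psi_0$, and the map $\cW:\phi\mapsto\psi_0$ is injective.
\end{prop}

\begin{proof}
Write $\phi=g(H)\chi_bf$ with $f\in\cB^s(\eps)$. Since $\chi_b\in C_0^\infty(\R^d)$ and $p'<2$, we have $\|\chi_bf\|_Y\ls\eps$. Hence $\|\cE\phi\|_X\ls\eps$ by \eqref{lin1}. By \eqref{lin2} and \eqref{cub2}, the equation
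\begin{equation}\label{final}
\psi_t=e^{-itH}\phi+i\int_t^\infty e^{-i(t-r)H}N(\psi_r,\psi_r,\psi_r)\,dr
\end{equation}
has the form \eqref{contr} in $X$. Its solution satisfies \eqref{HE} and $\|\psi\|_X\ls\eps$, and \eqref{scat} follows from \eqref{cub2}.

The nonlinearity is locally Lipschitz on $H^s$ by Lemma \ref{lem:cubic}, so Gronwall's inequality gives uniqueness. In particular $\psi_0$ determines $\psi$, and hence determines $\phi=\lim_{t\to\infty}e^{itH}\psi_t$.
\end{proof}

\begin{definition}[The set $S_{g,b}$]
We put $S_{g,b}:=\cW(\cD)$.
\end{definition}

\section{Linear propagation and the wave equation}\label{sec:linear}

If $g$ vanishes on $[0,\infty)$, then $\cD=\{0\}$ and there is nothing to prove. We therefore assume that $E:=\max\supp g>0$, and put $\kappa:=\sqrt{2E}$.

\begin{prop}[Linear light cone]\label{prop:cone}
We have $\kappa<k_I$. For every $c>\kappa$ and $n\in\mathbb N$,
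\begin{equation}\label{cone}
\big\|\chi_{\{|x|\ge c|t|+R\}}\,e^{-itH}g(H)\,\chi_{\{|x|\le R\}}\big\|\le C_{c,n}\jp t^{-n},\qquad t\in\R,\ R>0 .
\end{equation}
\end{prop}

\begin{proof}
Choose an interval $J=(E_1,E_2)\subset I$ with $E_1>E$. The operator $V(H+1)^{-1}$ is compact, so the essential spectrum of $H$ is $[0,\infty)$. Thus the range of $\chi_J(H)$ contains an infinite orthonormal sequence $(u_j)$, and $Vu_j\to0$ by compactness. Therefore
\[
k_I^2\ge\|\nabla u_j\|^2=2\langle u_j,(H-V)u_j\rangle\ge2E_1-o(1),
\]
which gives $k_I>\kappa$.

For \eqref{cone} we may assume $|t|\ge1$. The function $F(\lambda):=e^{-it\lambda^2/2}g(\lambda^2/2)$ is smooth, even and supported in $[-\kappa,\kappa]$. Since $H\ge0$,
\begin{equation}\label{cos}
e^{-itH}g(H)=F(\sqrt{2H})=\frac1{2\pi}\int_\R\widehat F(\tau)\cos(\tau\sqrt{2H})\,d\tau ,
\end{equation}
where
\[
\widehat F(\tau)=\int_\R e^{-i\tau\theta(\lambda)}g(\lambda^2/2)\,d\lambda,\qquad\theta(\lambda):=\lambda+\frac t{2\tau}\lambda^2 .
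\]

The function $w=\cos(\tau\sqrt{2H})f$ solves the wave equation $\partial_\tau^2w=\Delta w-2Vw$ with data $(f,0)$. This equation has propagation speed one. Indeed, for smooth $f$, the integral $e(\tau)$ of $|\partial_\tau w|^2+|\nabla w|^2+|w|^2$ over the sections of a backward light cone satisfies $e'\le Ce$, because $V$ is bounded; general $f$ follow by density. So if $f$ is supported in $\{|x|\le R\}$, then $w$ is supported in $\{|x|\le R+|\tau|\}$. Consequently only $|\tau|\ge c|t|$ in \eqref{cos} contributes to the left side of \eqref{cone}, which is at most $\int_{|\tau|\ge c|t|}|\widehat F(\tau)|\,d\tau$.

For such $\tau$ and $|\lambda|\le\kappa$ we have $\theta'\ge1-\kappa/c>0$, $|\theta''|\le1/c$ and $\theta'''=0$. Integrating by parts $n+1$ times gives $|\widehat F(\tau)|\le C|\tau|^{-n-1}$, with $C$ independent of $t$. Integration over $|\tau|\ge c|t|$ proves \eqref{cone}.
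\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Proposition \ref{prop:wave} gives the inclusion $S_{g,b}\subset\cB^s(C\eps)$, statement (i), and the existence and uniqueness of the global solution. It suffices to prove \eqref{MSB} for $c=k_I$ and $a=b$.

Let $\psi_0=\cW(g(H)\chi_bf)$ with $f\in\cB^s(\eps)$, and let $t\ge0$. Use \eqref{scat}, and then \eqref{cone} with $c=k_I$, $R=b$ and $n\ge\mu$:
\begin{align*}
\|\chi_{\{|x|\ge k_It+b\}}\psi_t\|
&\le\|\chi_{\{|x|\ge k_It+b\}}e^{-itH}g(H)\chi_bf\|+C\eps^3\jp t^{1-2\delta}\\
&\ls\eps\jp t^{-n}+\eps^3\jp t^{1-2\delta}\ls\eps\jp t^{-\mu}.
\end{align*}
This proves the theorem. \qed

\medskip
The sets $\cD$ for different $\eps$ are dilates of each other. Running the construction with $\eps/C$ in place of $\eps$, one may therefore even take $C=1$ in the inclusion $S_{g,b}\subset\cB^s(C\eps)$.

\section{Proof of Theorem \ref{thm:AFPS}}\label{sec:AFPS}

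We first rewrite \eqref{fp} as a condition on the scattering state. For $\psi\in X$, let $W_t:=v*|\psi_t|^2$ and let $U_t$ be the unitary propagator of $H+W_t$. By \eqref{cub1} and Duhamel's formula, the norm limit
\begin{equation}\label{Omega}
\Omega:=\lim_{t\to\infty}e^{itH}U_t=1-i\int_0^\infty e^{irH}W_rU_r\,dr
\end{equation}
exists, is unitary, and satisfies $\|\Omega-1\|\ls\|\psi\|_X^2$. Since $g(H)$ commutes with $e^{itH}$, we have $g_+^\psi(H)=\Omega^{-1}g(H)\Omega$. Thus \eqref{fp} reads $\Omega\psi_0=g(H)\Omega\phi$. In other words, $\psi$ must have the scattering state $g(H)\Omega\phi$.

\medskip
\emph{Existence and uniqueness.} Introduce $u_t:=U_t\phi$ as a second unknown. Then \eqref{HE} and \eqref{fp} together are equivalent to the system
\begin{equation}\label{system}
\begin{aligned}
u_t&=e^{-itH}\phi-i\int_0^te^{-i(t-r)H}W_ru_r\,dr,\\
\psi_t&=e^{-itH}g(H)\Big(\phi-i\int_0^\infty e^{irH}W_ru_r\,dr\Big)+i\int_t^\infty e^{-i(t-r)H}W_r\psi_r\,dr .
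\end{aligned}
\end{equation}
By Lemmas \ref{lem:lin} and \ref{lem:cubic}, this has the form \eqref{contr} for $z=(u,\psi)\in X\times X$, with $z_0=(\cE\phi,\cE g(H)\phi)$ of norm $\ls\eps$. So it has exactly one solution in a ball of fixed radius $\rho$, and $\|u\|_X+\|\psi\|_X\ls\eps$.

If only $\psi$ is known to be small in $X$, then the first equation is a linear contraction for $u$, so $u$ is small as well. This gives the uniqueness stated in the theorem. It applies to every datum that is small in $Y$, since the Cauchy problem for \eqref{HE} also has the form \eqref{contr} in $X$. Note that $H^s\cap\jp x^{-\gamma}L^2\subset Y$ by H\"older's inequality, because $\gamma>\delta$.

\medskip
\emph{Injectivity.} Suppose that $\Phi_g(\phi_1)=\Phi_g(\phi_2)$. Then $\phi_1$ and $\phi_2$ give the same $\psi$, hence the same $\Omega$. The difference $\zeta:=\phi_1-\phi_2$ lies in the range of $g(H)$ and satisfies $g(H)\Omega\zeta=0$. Therefore $\Omega\zeta\perp\zeta$, and
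\[
\|\zeta\|^2=\langle\zeta,(1-\Omega)\zeta\rangle\ls\eps^2\|\zeta\|^2 .
\]
For small $\eps$ this forces $\zeta=0$.

\medskip
\emph{Localization of $\Omega\phi$.} We use the standard first moment inequality (cf.\ \cite{RaS}). If $w\in C(\R;H^1)$ solves $i\partial_tw=(H+W_t)w$ or $i\partial_tw=Hw$, then
\begin{equation}\label{moment}
\|xw_t\|\le\|xw_0\|+|t|\sup_r\|\nabla w_r\| .
\end{equation}
To see this, let $\omega:=\min(|x|,n)$. The continuity equation gives
\[
\Big|\frac d{dt}\|\omega w\|^2\Big|=\Big|2\int\omega\nabla\omega\cdot\operatorname{Im}(\bar w\nabla w)\Big|\le2\|\omega w\|\,\|\nabla w\| .
\]
Integrate in time and let $n\to\infty$.

In particular $\|xe^{irH}f\|\ls\|xf\|+|r|\,\|f\|_{H^1}$. Together with \eqref{gH}, this gives $\|x\phi\|\ls\eps$ for $\phi\in\cD$. Since $s>1$, \eqref{moment} then gives $\|xu_r\|\ls\eps\jp r$. By Lemma \ref{lem:cubic},
\[
\|xe^{irH}W_ru_r\|\ls\|W_r\|_\infty\|xu_r\|+|r|\,\|W_ru_r\|_{H^1}\ls\eps^3\jp r^{1-2\delta}.
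\]
The right side is integrable, so \eqref{Omega} yields $\|x\Omega\phi\|\ls\eps$.

\medskip
\emph{The light cone.} By \eqref{system} and \eqref{cub2}, estimate \eqref{scat} holds with $g(H)\Omega\phi$ in place of $\phi$. Let $t\ge0$, fix $c'\in(\kappa,k_I)$, and put $R:=(k_I-c')t+b$, so that $k_It+b=c't+R$. As in the weighted estimates of \cite{APSS}, split $\Omega\phi$ at $|x|=R$, and apply \eqref{cone} with speed $c'$ to the inner part:
\[
\|\chi_{\{|x|\ge k_It+b\}}\psi_t\|\ls\jp t^{-1}\|\Omega\phi\|+R^{-1}\|x\Omega\phi\|+\eps^3\jp t^{1-2\delta}\ls\eps\jp t^{-1}.
\]
This is \eqref{MSB} with $\mu=1$. \qed

\appendix

\section{Proof of Proposition \ref{prop:neg}}\label{app:neg}

Take an even, nonnegative $f\in C_0^\infty(\{|x|<\frac12\})$ with $\|f\|_{H^s}=\frac12$. Then $\chi_bf=f$, and $\hat f(\xi)>0$ for $|\xi|\le\sqrt2$. Let $\phi:=\eps g(H)f\in\cD$, and let $\psi$ be the solution with datum $\cW(\phi)$ or $\Phi_g(\phi)$. By \eqref{final} or \eqref{system},
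\[
\|\psi-\eps\cE w\|_X\ls\eps^3,\qquad\text{where } w=g(H)f\ \text{ or }\ w=g(H)^2f,\ \text{ respectively.}
\]
In both cases $\hat w\ge0$ is smooth and compactly supported, and $\hat w(\xi)>0$ for $|\xi|\le\frac54$. The limits $\psi_\pm:=\lim_{t\to\pm\infty}e^{itH}\psi_t$ exist, $\hat\psi_+$ is supported in $\{|\xi|\le\sqrt2\}$, and
\[
\psi_-=\psi_++i\int_\R e^{irH}N(\psi_r,\psi_r,\psi_r)\,dr .
\]

Choose $h$ with $0\le\hat h\in C_0^\infty(\{|\xi|>\frac32\})$ and $\hat h(\frac54e_1+\frac54e_2)>0$. Then $h\perp\psi_+$. Writing $w_r:=e^{-irH}w$, we obtain from \eqref{cub2}
\[
\langle h,\psi_-\rangle=i\eps^3\int_\R K(r)\,dr+O(\eps^5),\qquad K(r):=\langle e^{-irH}h,N(w_r,w_r,w_r)\rangle ,
\]
and $K$ is integrable. By Plancherel's theorem, $K(r)$ is a positive multiple of the integral of $Ae^{ir\Theta}$ over $(\xi_1,\xi_2,\xi_3)\in\R^{3d}$, where
\begin{align*}
A&:=\hat v(\xi_1-\xi_2)\,\hat w(\xi_1)\,\hat w(\xi_2)\,\hat w(\xi_3)\,\hat h(\xi_1-\xi_2+\xi_3)\ge0,\\
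\Theta&:=(\xi_1-\xi_2)\cdot(\xi_3-\xi_2).
\end{align*}
At the point $(\frac54e_1,0,\frac54e_2)$ we have $A>0$, $\Theta=0$ and $\nabla\Theta\ne0$. So the integral of $A$ over $\{|\Theta|\le\eta\}$ is $\gtrsim\eta$ for small $\eta$. Hence, for some constant $c_0>0$,
\[
\int_\R K(r)\,dr=\lim_{\eta\downarrow0}\int_\R K(r)e^{-\eta^2r^2}dr=\lim_{\eta\downarrow0}\frac{c_0}\eta\int_{\R^{3d}}A\,e^{-\Theta^2/(4\eta^2)}>0 .
\]
It follows that $\|\chi_{\{|\xi|\ge\frac32\}}\hat\psi_-\|\gtrsim\eps^3$ for small $\eps$.

Finally, with the unitary Fourier transform, $e^{-itH}\psi_-$ is asymptotic in $L^2$ to the function $(it)^{-d/2}e^{i|x|^2/(2t)}\hat\psi_-(x/t)$ as $t\to-\infty$ \cite[Theorem IX.31]{RS}. Therefore
\[
\lim_{t\to-\infty}\|\chi_{\{|x|\ge\frac32|t|+a\}}\psi_t\|=\|\chi_{\{|\xi|\ge\frac32\}}\hat\psi_-\|\gtrsim\eps^3 ,
\]
as claimed. \qed

\begin{thebibliography}{99}

\bibitem{AFPS} J. Arbunich, J. Faupin, F. Pusateri and I.M. Sigal, \textit{Maximal speed of quantum propagation for the Hartree equation}, arXiv:2302.10519 (2023).

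\bibitem{APSS} J. Arbunich, F. Pusateri, I.M. Sigal and A. Soffer, \textit{Maximal speed of quantum propagation}, Lett. Math. Phys. 111 (2021), no. 3; arXiv:2011.04570.

\bibitem{BFG} S. Breteaux, J. Faupin and V. Grasselli, \textit{Propagation estimates for the boson star equation}, arXiv:2512.20718 (2025).

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \textit{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{Di} C. Dietze, \textit{Dispersive estimates for nonlinear Schr\"odinger equations with external potentials}, J. Math. Phys. 62 (2021), 111502.

\bibitem{GO} L. Grafakos and S. Oh, \textit{The Kato--Ponce inequality}, Comm. Partial Differential Equations 39 (2014), 1128--1157.

\bibitem{HT} N. Hayashi and Y. Tsutsumi, \textit{Scattering theory for Hartree type equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 187--213.

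\bibitem{RaS} C. Radin and B. Simon, \textit{Invariant domains for the time-dependent Schr\"odinger equation}, J. Differential Equations 29 (1978), 289--296.

\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics II}, Academic Press, 1975.

\bibitem{Re} C. Remling, \textit{Finite propagation speed and kernel estimates for Schr\"odinger operators}, arXiv:math-ph/0601058 (2006).

\bibitem{SS} I.M. Sigal and A. Soffer, \textit{Local decay and propagation estimates for time-dependent and time-independent Hamiltonians}, preprint, Princeton University (1988).

\bibitem{Sk} E. Skibsted, \textit{Propagation estimates for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 142 (1991), 67--98.

\bibitem{St} W.A. Strauss, \textit{Nonlinear scattering theory at low energy}, J. Funct. Anal. 41 (1981), 110--133.

\bibitem{Ya} K. Yajima, \textit{The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators III, even dimensional cases $m\ge4$}, J. Math. Sci. Univ. Tokyo 2 (1995), 311--346.

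\end{thebibliography}

\end{document}
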